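\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\gen}{\mathrm{gen}}

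\begin{document}
\title[Minimal degrees of polarizations]{The minimal degree of a polarization on a supersingular abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every supersingular abelian variety of dimension $g$ in characteristic $p$ has a polarization of degree $p^{2\lfloor (g-1)^2/2\rfloor}$, and that a general one has no isogeny of smaller degree to its dual. We obtain the corresponding sharp bound for $p$-divisible groups with any symmetric Newton polygon, by computing all homomorphisms from the generic group in an isogeny class to its dual. We also determine, for polarizations of every degree, the dimension of the part of the supersingular locus where the $a$-number is one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polarizations on supersingular abelian varieties}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $g\geq2$ and $d\geq1$ be integers. Let $\cA_{g,d}$ be the coarse moduli space over $k$ of $g$-dimensional abelian varieties with a polarization of degree $d^2$. We write $\cS_{g,d}$ for its supersingular locus, and $\cS^\circ_{g,d}\subseteq\cS_{g,d}$ for the open part where the $a$-number $\dim_k\Hom(\alpha_p,A)$ is one.

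Oda and Oort \cite{OO} showed that supersingular abelian varieties of dimension $g$ depend on $g(g-1)/2$ parameters, so that $\cS_{g,d}$ has this dimension for suitable $d$. For principal polarizations the dimension was determined by Li and Oort.

\begin{theorem*}[\cite{LO}, Thm.~4.9]
Every irreducible component of $\cS_{g,1}$ has dimension $\lfloor g^2/4\rfloor$, and $\cS_{g,1}^\circ$ is dense in $\cS_{g,1}$.
\end{theorem*}

For $g=2$ the two numbers agree. Every supersingular abelian surface has a principal polarization, and Ibukiyama \cite{Ibu} counted these polarizations. For $g\geq3$ the two numbers differ, so all polarizations on a general supersingular abelian variety are inseparable. One can always pull back a principal polarization along the minimal isogeny to a superspecial variety, which gives degree at most $p^{g(g-1)}$. When $p$ divides $d$, the components of a Newton stratum can also have different dimensions; see Oort \cite{Oort}.

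This leaves two questions. What is the smallest degree that suffices to polarize all supersingular abelian varieties of dimension $g$? And how does the number of moduli grow from $\lfloor g^2/4\rfloor$ to $g(g-1)/2$ with the degree? We have not found either question answered for general $g$ in the literature. In this article we settle the first, together with its analogue for all Newton polygons. We settle the second for abelian varieties of $a$-number one.

\subsection{Main results}
There is no restriction on $p$ in any of our results. All supersingular abelian varieties of dimension $g$ occur in one irreducible family of dimension $g(g-1)/2$, recalled in Section~\ref{sec:unif}. The word ``general'' refers to a dense open subset of its base.

\begin{theorem}\label{thm:main1}
Let $e=\lfloor (g-1)^2/2\rfloor$.
\begin{enumerate}
\item Every supersingular abelian variety of dimension $g$ over $k$ has a polarization of degree $p^{2e}$.
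\item If $A$ is a general supersingular abelian variety of dimension $g$, then the degree of every isogeny $A\to A^\vee$ is divisible by $p^{2e}$.
\end{enumerate}
\end{theorem}

The local statement behind Theorem~\ref{thm:main1} holds in every isogeny class that is stable under duality. The \'etale and multiplicative parts of a $p$-divisible group in such a class split off, and their product has a principal quasi-polarization. We therefore leave them out. Let
\[
\xi=(m_1,n_1)+\dots+(m_s,n_s)
\]
be a symmetric Newton polygon, where $m_i,n_i\geq1$ are coprime and the $i$-th summand has slope $m_i/(m_i+n_i)$. Put
\[
\delta=\sum_i\frac{(m_i-1)(n_i-1)}2+\sum_{i<j}\min(m_in_j,m_jn_i),\qquad
a=\sum_i\min(m_i,n_i),\qquad e(\xi)=\delta-\Big\lfloor\frac a2\Big\rfloor .
\]
Let $\cM$ be the reduced Rapoport--Zink space of $p$-divisible groups with Newton polygon $\xi$ and no further structure.

\begin{theorem}\label{thm:main2}
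Every $p$-divisible group over $k$ with Newton polygon $\xi$ has a quasi-polarization of degree $p^{2e(\xi)}$. For $X$ in a dense open subscheme of $\cM$, the degree of every isogeny $X\to X^\vee$ is divisible by $p^{2e(\xi)}$.
\end{theorem}

In fact we compute the whole module $\Hom(X,X^\vee)$ on this open subscheme (Theorem~\ref{thm:generic}). The exponent has a geometric meaning. By results of Viehmann, $\dim\cM=\delta$ \cite[Thm.~B]{Va}, and for $p>2$ the principally polarized Rapoport--Zink space has dimension $\frac12(\delta+\lfloor a/2\rfloor)$ \cite[Thm.~3]{Vb}. So the optimal degree is $p^{4c}$, where $c$ is the codimension of the latter space in $\cM$.

Our third result covers all intermediate degrees.

\begin{theorem}\label{thm:main3}
Let $n=v_p(d)$. If $0<n<g/2$, then $\cS^\circ_{g,d}$ is empty. In all other cases it is non-empty, and
\[
\dim\cS_{g,d}^\circ=\frac{g(g-1)}2-\Big\lfloor\frac{b^2}4\Big\rfloor,
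\qquad\text{where } b=\max\Big(0,\;g-1-\Big\lfloor\frac{2n}g\Big\rfloor\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
We have $\dim\cS_{g,d}=g(g-1)/2$ if and only if $v_p(d)\geq\lfloor (g-1)^2/2\rfloor$.
\end{corollary}

For $n=0$ the formula gives the number $\lfloor g^2/4\rfloor$ of Li and Oort. Below the threshold in Corollary~\ref{cor:threshold}, we do not determine the dimension of the locus of $a$-number at least two; see Remark~\ref{rem:remaining}.

We rely on Viehmann's description \cite{Va} of the Dieudonn\'e lattices with one generator. In Section~\ref{sec:generic} we reduce a generic statement to finitely many closed conditions, and test each of them by comparing Frobenius-twisted monomials. Viehmann \cite{Vc} and Philippe, Schnelle and Viehmann \cite{PSV} use this technique for automorphism groups. For principal polarizations, the equations of Section~\ref{sec:special} appear in \cite{Vb}, and they are solved level by level with a Jacobian argument in \cite[\S3]{Vc}. We extend that method to arbitrary forms, and show that two integers attached to the form control the result.

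\subsection{Overview of the paper}
Section~\ref{sec:forms} translates polarizations into bilinear forms and constructs the polarizations on superspecial varieties that we need. Section~\ref{sec:RZ} recalls the structure of the Rapoport--Zink space and relates it to $\cS_{g,d}$. In Section~\ref{sec:generic} we find the forms that are integral on the generic lattice, and deduce Theorems~\ref{thm:main1} and~\ref{thm:main2}. In Section~\ref{sec:special} we compute the codimension of the locus on which a given form is integral, and deduce Theorem~\ref{thm:main3} and Corollary~\ref{cor:threshold}.

\section{Polarizations and bilinear forms}\label{sec:forms}

\subsection{Forms on isocrystals}
Let $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$, and let $\cD=W[F,V]$ be the Dieudonn\'e ring. We use covariant Dieudonn\'e theory. Let $N$ be the isocrystal over $L$ with Newton polygon $\xi$.

\begin{definition}
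A \emph{form} is an $L$-bilinear map $\psi\colon N\times N\to L$ satisfying the two equivalent identities
\begin{equation}\label{eq:adj}
\psi(Fx,y)=\psi(x,Vy)^\sigma,\qquad \psi(x,Fy)=\psi(Vx,y)^\sigma .
\end{equation}
It is \emph{integral} on a lattice $M\subset N$ if $\psi(M,M)\subseteq W$. If $\psi$ is non-degenerate, $\hgt_M(\psi)$ denotes the valuation of the determinant of its Gram matrix in a basis of $M$.
\end{definition}

Forms are not assumed to be alternating. They make up a finite-dimensional $\Q_p$-vector space $\cH$, and those integral on $M$ make up a $\Z_p$-lattice $\cH(M)\subset\cH$. As $\xi$ is symmetric, the non-degenerate forms are dense in $\cH$. For a sublattice $M'\subseteq M$ we have
\begin{equation}\label{eq:height}
\hgt_{M'}(\psi)=\hgt_M(\psi)+2\operatorname{length}(M/M').
\end{equation}

If $M$ is the Dieudonn\'e module of $X$, then $\Hom(X,X^\vee)=\cH(M)$. The isogenies correspond to the non-degenerate $\psi\in\cH(M)$, and have degree $p^{\hgt_M(\psi)}$. The quasi-polarizations are the isogenies whose form is alternating.

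\subsection{Superspecial abelian varieties}
Fix a supersingular elliptic curve $E$ over $k$ and put $B=E^g$. Its Dieudonn\'e module $\Lambda$ satisfies $F\Lambda=V\Lambda$. By theorems of Oort, Deligne, Ogus and Shioda, every abelian variety with Dieudonn\'e module isomorphic to $\Lambda$ is isomorphic to $B$; see \cite[1.6]{LO}.

We call $\eta\in\Hom(B,B^\vee)[1/p]$ a \emph{rational polarization} if $p^i\eta$ is a polarization for some $i\geq0$. It defines a non-degenerate alternating form $\psi_\eta$, and $v_p(\deg\eta)=\hgt_\Lambda(\psi_\eta)$. We say that $\eta$ has \emph{exponent} $c$ if $\psi_\eta$ restricts to a perfect pairing $\Lambda\times F^c\Lambda\to W$. The same terms apply to the other powers of $E$. The following is classical.

\begin{lemma}\label{lem:blocks}
If $c$ is even, then $E$ has a rational polarization of exponent $c$ and degree $p^{-c}$. If $c$ is odd, then $E^2$ has a rational polarization of exponent $c$ and degree $p^{-2c}$.
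\end{lemma}

\begin{proof}
Division by $p$ raises the exponent by $2$, so it suffices to treat $c=0$ and $c=-1$. For $c=0$ take the principal polarization.

The reduced norm on $\End(E)\otimes\Z_p$ takes the value $-p$. By approximation there is $x\in\End(E)$ with $\Nrd(x)=p^2t-p$ for some integer $t\geq1$. The hermitian matrix $\left(\begin{smallmatrix}p&x\\ \bar x&pt\end{smallmatrix}\right)$ is positive definite of determinant $p$, so it defines a polarization of degree $p^2$ on $E^2$. All its entries are inseparable. Its kernel therefore contains the Frobenius kernel of $E^2$, and the two have the same order. Hence the exponent is $-1$.
\end{proof}

Let $\mathbf c=(c_1,\dots,c_g)$ be a sequence of integers in which every odd value occurs an even number of times. Taking a factor $E$ for each even entry and a factor $E^2$ for each pair of equal odd entries, we obtain a rational polarization $\eta_{\mathbf c}$ on $B$ with
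\begin{equation}\label{eq:degc}
\deg\eta_{\mathbf c}=p^{-(c_1+\dots+c_g)} .
\end{equation}

\section{The Rapoport--Zink space}\label{sec:RZ}

The scheme $\cM$ is reduced and locally of finite type over $k$, and its irreducible components are projective \cite[Thm.~2.16, Prop.~2.32]{RZ}. Its $k$-points are the Dieudonn\'e lattices in $N$. The automorphism group $J$ of the isocrystal $N$ acts on it.

\subsection{Lattices with one generator}
The simple isocrystal of type $(m,n)$ is spanned by vectors $e_i$, for $i\in\Z$, with
\[
e_{i+m+n}=pe_i,\qquad Fe_i=e_{i+m},\qquad Ve_i=e_{i+n}.
\]
Let $\Lambda_{m,n}$ be the lattice spanned by the $e_i$ with $i\geq0$, and put
\[
\Lambda=\Lambda_{m_1,n_1}\oplus\dots\oplus\Lambda_{m_s,n_s}\subset N,\qquad \Lambda'=F\Lambda+V\Lambda .
\]
Then $p\Lambda\subseteq\Lambda'$ and $\dim_k\Lambda/\Lambda'=a$. In the supersingular case $\xi=g\cdot(1,1)$, we identify $\Lambda$ with the Dieudonn\'e module of $B$. In that case $\delta=g(g-1)/2$, $a=g$ and $e(\xi)=\lfloor(g-1)^2/2\rfloor$.

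\begin{definition}
For $v\in\Lambda$, let $x_j(v)\in k$ be the reduction of the coefficient of $e_0$ in the $j$-th component of $v$. We call $v$ a \emph{generator} if, for each pair $(m,n)$, the $x_j(v)$ with $(m_j,n_j)=(m,n)$ are linearly independent over $\F_{p^{m+n}}$.
\end{definition}

This is a non-empty Zariski open condition on the class of $v$ in $\Lambda/p\Lambda$.

\begin{proposition}[Viehmann]\label{prop:V}
There is an irreducible open subscheme $\cC\subseteq\cM$ of dimension $\delta$, with closure $\overline\cC$, that has the following properties.
\begin{enumerate}
\item The $k$-points of $\cC$ are the lattices $\cD v$ for generators $v\in\Lambda$.
\item Every $M\in\cC(k)$ has colength $\delta$ in $\Lambda$.
\item The irreducible components of $\cM$ are the $J$-translates of $\overline\cC$, and $\cC$ is the locus of $a$-number one in $\overline\cC$.
\end{enumerate}
\end{proposition}

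\begin{proof}
See \cite[Thm.~B, Lemmas 4.7, 4.8 and 4.10, Thm.~4.11 and \S4.4]{Va}.
\end{proof}

The locus where a quasi-isogeny of $p$-divisible groups is an isogeny is closed \cite[Prop.~2.9]{RZ}. This allows the following definition.

\begin{definition}
For a non-degenerate form $\psi$, let $Z^+(\psi)\subseteq\overline\cC$ be the reduced closed subscheme of lattices on which $\psi$ is integral. Put $Z(\psi)=Z^+(\psi)\cap\cC$.
\end{definition}

The height of a quasi-isogeny is locally constant. So \eqref{eq:height} and Proposition~\ref{prop:V} give
\begin{equation}\label{eq:htM}
\hgt_M(\psi)=2\delta+\hgt_\Lambda(\psi)\qquad\text{for all }M\in\overline\cC(k).
\end{equation}

\subsection{Uniformization}\label{sec:unif}
For the rest of this section, $\xi$ is supersingular. Let $\rho\colon B[p^\infty]_{\overline\cC}\to X$ be the universal quasi-isogeny over $\overline\cC$, and choose $i$ such that $p^i\rho$ is an isogeny. The quotient of $B_{\overline\cC}$ by $\ker(p^i\rho)$ is an abelian scheme $A$ over $\overline\cC$ with $A[p^\infty]=X$, and $\rho$ comes from a $p$-power quasi-isogeny $B_{\overline\cC}\to A$. This is the family meant in Theorem~\ref{thm:main1}. We need only a weak form of uniformization, which we prove directly because it must hold in every degree.

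\begin{lemma}\label{lem:unif}
\leavevmode
\begin{enumerate}
\item Every supersingular abelian variety of dimension $g$ is isomorphic to $A_x$ for some $x\in\overline\cC(k)$.
\item Let $\eta$ be a rational polarization on $B$ with $p^{2\delta}\deg\eta=d^2$. Then $\eta$ induces a polarization of degree $d^2$ on $A$ over $Z^+(\psi_\eta)$. The resulting morphism $Z^+(\psi_\eta)\to\cS_{g,d}$ has countable fibres on $k$-points.
\item The images of these countably many morphisms cover $\cS_{g,d}(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ be supersingular, and view its Dieudonn\'e module as a point of $\cM$. It lies in $\gamma\overline\cC$ for some $\gamma\in J$. The lattice $\gamma\Lambda$ defines an abelian variety with a $p$-power quasi-isogeny to $A'$, and this abelian variety is isomorphic to $B$. The stabilizer of $\Lambda$ in $J$ preserves the set of generators, hence also $\overline\cC$. This proves (1).

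Transporting $\eta$ along $\rho$ gives $\lambda\in\Hom(A,A^\vee)[1/p]$. Over $Z^+(\psi_\eta)$ it induces a homomorphism of $p$-divisible groups, so it is a homomorphism there. A positive multiple of $\lambda$ is a polarization, hence so is $\lambda$. Its degree is $d^2$ by \eqref{eq:htM}. A point $x$ with $A_x\cong A'$ is determined by an element of the countable group $\Hom(B,A')[1/p]$. This proves (2).

For (3), apply (1) and transport the given polarization back to $B$.
\end{proof}

\subsection{Coordinates}
Put $\Lambda_l=F^l\Lambda=V^l\Lambda$ and $\gr_l=\Lambda_l/\Lambda_{l+1}$ for $l\in\Z$. Each $\gr_l$ is a $k$-vector space of dimension $g$. The operator $\tau=p^{-1}F^2=FV^{-1}$ induces a $\sigma^2$-linear bijection on it, and thus an $\F_{p^2}$-structure. In particular, $\gr_l$ has only finitely many $\tau$-stable subspaces. The maps $F,V\colon\gr_l\to\gr_{l+1}$ and $p\colon\gr_l\to\gr_{l+2}$ are bijective and commute with $\tau$.

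Let $P$ be a $\tau$-stable subquotient of $\gr_l$. We call $u\in P$ \emph{cyclic} if it lies in no proper $\tau$-stable subspace of $P$. In that case,
\begin{equation}\label{eq:cyclic}
\text{any $\dim P$ consecutive vectors of the sequence $(\tau^iu)_{i\in\Z}$ are a basis of $P$.}
\end{equation}
Indeed, if $\tau^iu$ lies in the span of $u,\dots,\tau^{i-1}u$, then this span is $\tau$-stable. A vector $v\in\Lambda$ is a generator exactly when its class $\bar v\in\gr_0$ is cyclic.

Using Teichm\"uller expansions in the vectors $e_i$, we regard $\Lambda/\Lambda_l$ as the set of $k$-points of a perfect affine space of dimension $gl$. Let $U\subset\Lambda/\Lambda_g$ be the open subscheme of classes of generators.

\begin{lemma}\label{lem:coord}
The rule $v\mapsto\cD v$ defines a surjective morphism $q\colon U\to\cC$, all of whose fibres over $k$-points have dimension $g^2-\delta$.
\end{lemma}

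\begin{proof}
Let $v$ be a generator and $M=\cD v$. For $l\geq g-1$, the vectors $F^iV^{l-i}v=\tau^iV^lv$ with $0\leq i\leq l$ span $\gr_l$ by \eqref{eq:cyclic}. So $\Lambda_{g-1}\subseteq M$ and $\Lambda_g\subseteq FM$. It follows that $M$ depends only on $v$ modulo $\Lambda_g$. That $q$ is a morphism is shown in \cite[\S4.4]{Va}; see also \cite[Prop.~3.2]{Vb}. It is surjective by Proposition~\ref{prop:V}. The fibre over $M$ is the complement of $(FM+VM)/\Lambda_g$ in $M/\Lambda_g$. Its dimension is the length of $M/\Lambda_g$, which is $g^2-\delta$.
\end{proof}

\section{Generic homomorphisms to the dual}\label{sec:generic}

In this section $\xi$ is again an arbitrary symmetric Newton polygon as in the introduction.

\subsection{The generic lattice of forms}

\begin{definition}
Let $\cH_\gen$ be the set of forms $\psi$ such that $\psi(\Lambda,\Lambda')\subseteq W$ and $\psi(x,x)\in W$ for all $x\in\Lambda$.
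\end{definition}

By \eqref{eq:adj}, the first condition is equivalent to $\psi(\Lambda',\Lambda)\subseteq W$. We have $\cH(\Lambda)\subseteq\cH_\gen\subseteq p^{-1}\cH(\Lambda)$, so $\cH_\gen$ is a $\Z_p$-lattice in $\cH$.

\begin{theorem}\label{thm:generic}
There is a dense open subscheme $Y\subseteq\cC$ such that $\cH(M)=\cH_\gen$ for all $M\in Y(k)$.
\end{theorem}

One inclusion holds on all of $\cC$.

\begin{lemma}\label{lem:easy}
For every $M\in\cC(k)$ we have $\cH_\gen\subseteq\cH(M)$.
\end{lemma}

\begin{proof}
If $M=\cD v$, then $M\subseteq Wv+\Lambda'$. Every $\psi\in\cH_\gen$ is integral on this larger lattice.
\end{proof}

The other inclusion rests on the next statement.

\begin{proposition}\label{prop:nonint}
For every form $\psi\notin\cH_\gen$ there is a generator $v$ such that $\psi$ is not integral on $\cD v$.
\end{proposition}

\begin{proof}[Proof that Proposition~\ref{prop:nonint} implies Theorem~\ref{thm:generic}]
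Choose non-degenerate representatives $\psi_1,\dots,\psi_t$ of the non-zero classes in the finite group $p^{-1}\cH_\gen/\cH_\gen$. Each $Z(\psi_i)$ is a proper closed subset of the irreducible scheme $\cC$. Let $Y$ be the complement of their union. If $\cH(M)$ is strictly larger than $\cH_\gen$, then $\cH(M)/\cH_\gen$ has an element of order $p$. So $\cH(M)$ contains some $\psi_i$, and $M\notin Y(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonint}]
Let $z_1,\dots,z_h$ be linear coordinates on $\Lambda/p\Lambda$. Since the generators are a dense open subset, a non-zero polynomial in the $z_i$ is non-zero at some generator.

Suppose first that $\psi(\Lambda,F\Lambda)=p^{-t}W$ with $t\geq1$. Then $p^t\psi(x,Fy)$ modulo $p$ is given by $\sum c_{ij}z_i(x)z_j(y)^p$, where not all $c_{ij}$ vanish. The monomials $z_iz_j^p$ are pairwise distinct, so $\sum c_{ij}z_iz_j^p\neq0$. Hence $\psi(v,Fv)\notin W$ for some generator $v$. If $\psi(F\Lambda,\Lambda)\not\subseteq W$, the same argument gives a generator with $\psi(Fv,v)\notin W$.

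In the remaining case $\psi(\Lambda,\Lambda')\subseteq W$ by \eqref{eq:adj}, so $p\psi$ is integral on $\Lambda$. As $\psi\notin\cH_\gen$, the quadratic form $p\psi(x,x)$ is non-zero modulo $p$. So $\psi(v,v)\notin W$ for some generator $v$.
\end{proof}

\subsection{The smallest degree}

\begin{lemma}\label{lem:minht}
Every non-degenerate $\psi\in\cH_\gen$ satisfies $\hgt_\Lambda(\psi)\geq-2\lfloor a/2\rfloor$. Equality holds for some alternating $\psi\in\cH_\gen$.
\end{lemma}

\begin{proof}
Let $h$ be the rank of $\Lambda$. The reduction of $p\psi$ modulo $p$ is alternating and factors through $\Lambda/\Lambda'$. Its rank is therefore even and at most $a$. So $\hgt_\Lambda(p\psi)\geq h-2\lfloor a/2\rfloor$, which gives the inequality.

To attain it, group the summands of $\Lambda$ into pairs $\Lambda_{m,n}\oplus\Lambda_{n,m}$ with $m\leq n$. At most one summand remains, of type $(1,1)$, and on it we take a principal quasi-polarization. Consider a pair, with standard vectors $e_i$ and $f_j$. Let $\psi$ be the alternating pairing for which both summands are totally isotropic and
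\[
\psi(e_i,f_j)=\begin{cases}p^{t-1}&\text{if } i+j=m-1+t(m+n)\text{ with }t\in\Z,\\ 0&\text{otherwise.}\end{cases}
\]
These values lie in $\Q_p$ and depend only on $i+j$. Since $Fe_i=e_{i+m}$ and $Vf_j=f_{j+m}$, while $Ve_i=e_{i+n}$ and $Ff_j=f_{j+n}$, the identities \eqref{eq:adj} hold.

For $i,j\geq0$, the value $\psi(e_i,f_j)$ fails to be integral only if $i+j=m-1$. On this pair, $\Lambda'$ is spanned by the $e_i$ and $f_j$ of index at least $m$. Hence $\psi(\Lambda,\Lambda')\subseteq W$. The matrix $(\psi(e_i,f_j))_{0\leq i,j<m+n}$ is monomial, with $m$ entries $p^{-1}$ and $n$ entries $1$. So the pair contributes $-2m$ to the height and $2m$ to $a$. The orthogonal sum of these forms has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take an alternating $\psi\in\cH_\gen$ attaining equality in Lemma~\ref{lem:minht}. By Lemma~\ref{lem:easy}, the closed set $Z^+(\psi)$ contains $\cC$, so it is all of $\overline\cC$. By \eqref{eq:htM}, $\psi$ is a quasi-polarization of degree $p^{2e(\xi)}$ at every point of $\overline\cC$. By Proposition~\ref{prop:V}, every $p$-divisible group with Newton polygon $\xi$ occurs at such a point.

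For $M\in Y(k)$, every non-degenerate form in $\cH(M)=\cH_\gen$ has height at least $2e(\xi)$ on $M$, by Lemma~\ref{lem:minht} and \eqref{eq:htM}. The union of the $J$-translates of $Y$ is the required dense open subscheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $\mathbf c=(1,\dots,1)$ if $g$ is even, and $\mathbf c=(1,\dots,1,0)$ if $g$ is odd. The form $\psi$ of $\eta_{\mathbf c}$ is alternating and satisfies $\psi(\Lambda,F\Lambda)\subseteq W$. So it lies in $\cH_\gen$, and $Z^+(\psi)=\overline\cC$ as before. By \eqref{eq:degc} we have $p^{2\delta}\deg\eta_{\mathbf c}=p^{2e}$. Now (1) follows from Lemma~\ref{lem:unif}. Assertion (2) holds for $A_x$ with $x\in Y(k)$, by the previous proof.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main2}, all groups with Newton polygon $\xi$ are self-dual if and only if all of them are principally quasi-polarizable, if and only if $e(\xi)=0$. This happens exactly for $\xi=(1,1)$ and $\xi=(1,n)+(n,1)$ with $n\geq1$. Indeed, $\delta\geq a$ if $s\geq3$, and for $\xi=(m,n)+(n,m)$ with $m\leq n$ one finds $e(\xi)=(m-1)(m+n-1)$.
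\end{remark}

\section{Loci with additional polarizations}\label{sec:special}

We return to the supersingular case and compute $\dim Z(\psi)$.

\subsection{Level and rank}
Let $\psi$ be a non-degenerate form. Its \emph{level} is the smallest integer $b$ with $\psi(\Lambda,\Lambda_b)\subseteq W$. By \eqref{eq:adj} and the equality $\Lambda_{j+2}=p\Lambda_j$,
\begin{equation}\label{eq:val}
\psi(\Lambda_i,\Lambda_j)\subseteq p^{\lfloor(i+j-b)/2\rfloor}W\qquad\text{for all }i,j\in\Z.
\end{equation}
Whenever $i+j\equiv b-1\pmod 2$, we therefore obtain a bilinear pairing
\[
\beta\colon\gr_i\times\gr_j\to k,\qquad \beta(\bar x,\bar y)=p^{(b+1-i-j)/2}\psi(x,y)\bmod p .
\]
These pairings satisfy
\begin{equation}\label{eq:beta}
\beta(Fx,y)=\beta(x,Vy)^\sigma,\qquad\beta(x,py)=\beta(x,y),\qquad\beta(\tau x,\tau y)=\beta(x,y)^{\sigma^2}.
\end{equation}
So they all have the same rank $r\leq g$, which we call the \emph{rank} of $\psi$. The minimality of $b$ gives $r\geq1$.

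\begin{lemma}\label{lem:level}
We have $\hgt_\Lambda(\psi)\geq-gb$. Equality holds if and only if $\psi\colon\Lambda\times\Lambda_b\to W$ is perfect, and this is equivalent to $r=g$.
\end{lemma}

\begin{proof}
The determinant of the integral pairing $\Lambda\times\Lambda_b\to W$ has valuation $\hgt_\Lambda(\psi)+gb$. Modulo $p$, this pairing vanishes on $\Lambda_1\times\Lambda_{b+1}$. Its matrix is thus block anti-triangular, and the anti-diagonal blocks are the pairings $\beta$ on $\gr_0\times\gr_{b+1}$ and $\gr_1\times\gr_b$.
\end{proof}

Applying this to each factor, we see that the form of $\eta_{\mathbf c}$ has level $b=\max_ic_i$, and that its rank is the number of $i$ with $c_i=b$.

If $b\leq0$, then $Z(\psi)=\cC$. The other cases are covered by the main result of this section.

\begin{proposition}\label{prop:codim}
Let $\psi$ be a non-degenerate form of level $b\geq1$ and rank $r$.
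\begin{enumerate}
\item If $r\leq b$, then $Z(\psi)$ is empty.
\item If $r>b$, then $\dim Z(\psi)\leq\delta-\lfloor b^2/4\rfloor$.
\item If $r>b$ and $\psi$ is alternating, then $Z(\psi)$ is non-empty and equality holds in \textup{(2)}.
\end{enumerate}
\end{proposition}

We first draw the consequences, and prove the proposition in Section~\ref{sec:solve}.

\begin{proof}[Proof of Theorem~\ref{thm:main3} and Corollary~\ref{cor:threshold}]
Both statements are unaffected by enlarging $k$, so assume that $k$ is uncountable. By Lemma~\ref{lem:unif}, $\dim\cS^\circ_{g,d}$ is then the maximum of $\dim Z(\psi_\eta)$ over the rational polarizations $\eta$ with $p^{2\delta}\deg\eta=d^2$. Moreover, $\cS^\circ_{g,d}$ is empty exactly when all these $Z(\psi_\eta)$ are. Let $b$ be as in Theorem~\ref{thm:main3}.

\emph{Upper bound.} Let $\psi_\eta$ have level $b'$ and rank $r$, and suppose that $Z(\psi_\eta)\neq\emptyset$. Lemma~\ref{lem:level} gives
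\begin{equation}\label{eq:nb}
2n=2\delta+\hgt_\Lambda(\psi_\eta)\geq g(g-1-b').
\end{equation}
So $\max(0,b')\geq b$, and $\dim Z(\psi_\eta)\leq\delta-\lfloor b^2/4\rfloor$ by Proposition~\ref{prop:codim}. Part (1) of that proposition also shows that $b'<r\leq g$. If $b'=g-1$, then $r=g$, equality holds in \eqref{eq:nb}, and $n=0$. If $b'\leq g-2$, then \eqref{eq:nb} gives $2n\geq g$. Hence $\cS^\circ_{g,d}$ is empty for $0<n<g/2$.

\emph{Lower bound.} Suppose that $n=0$ or $2n\geq g$, and put $t=2n-g(g-1-b)$. Then $t\geq0$ and $t\equiv gb\pmod2$. If $t>0$, then $n>0$ and so $b\leq g-2$. Define
\[
\mathbf c=\begin{cases}
(b,\dots,b)&\text{if }t=0,\\
(b,\dots,b,\,b-t)&\text{if $t>0$, and $b$ is even or $g$ is odd},\\
(b,\dots,b,\,b-1,\,b+1-t)&\text{if $t>0$, $b$ is odd and $g$ is even}.
\end{cases}
\]
In each case all entries different from $b$ are even and smaller than $b$, and if $b$ is odd it occurs an even number of times. The entry $b$ occurs more than $b$ times; in the last case this uses that $b\leq g-3$ by parity. The sum of the entries is $gb-t=2\delta-2n$.

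So the form of $\eta_{\mathbf c}$ has level $b$ and rank greater than $b$, and $p^{2\delta}\deg\eta_{\mathbf c}=p^{2n}$. Pull $\eta_{\mathbf c}$ back along an isogeny $B'\to B$ of degree $d/p^n$. This degree is prime to $p$, so $B'\cong B$ and the level and rank do not change. We obtain $\eta$ with $p^{2\delta}\deg\eta=d^2$. By Proposition~\ref{prop:codim}(3), or trivially if $b=0$, the locus $Z(\psi_\eta)$ is non-empty of dimension $\delta-\lfloor b^2/4\rfloor$. This proves Theorem~\ref{thm:main3}.

Finally, $\cS_{g,d}\setminus\cS^\circ_{g,d}$ is covered by countably many images of subschemes of $\overline\cC\setminus\cC$, so its dimension is less than $\delta$. Thus $\dim\cS_{g,d}=\delta$ if and only if $\dim\cS^\circ_{g,d}=\delta$. This means $b\leq1$, that is, $2n\geq g(g-2)$; note that this inequality excludes $0<n<g/2$. It is equivalent to $n\geq\lfloor(g-1)^2/2\rfloor$.
\end{proof}

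\subsection{Solving the integrality conditions}\label{sec:solve}
Fix a non-degenerate form $\psi$ of level $b\geq1$ and rank $r$.

\begin{lemma}\label{lem:eqs}
Let $v$ be a generator. If $\psi$ is integral on $\cD v$, then
\begin{equation}\label{eq:system}
\psi(v,F^jv)\in W\qquad\text{for }1\leq j\leq b-1 .
\end{equation}
The converse holds if $\psi$ is alternating.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, $\psi$ is integral on $\cD v$ if and only if $\psi(v,F^jv)$ and $\psi(v,V^jv)$ lie in $W$ for all $j\geq0$. This is automatic for $j\geq b$. If $\psi$ is alternating, then $\psi(v,v)=0$ and $\psi(v,V^jv)^{\sigma^j}=-\psi(v,F^jv)$.
\end{proof}

\begin{example}
For $b=1$ the system \eqref{eq:system} is empty. For $b=2$ it is the single equation $\beta(\bar v,F\bar v)=0$. For $b=3$ it consists of $\beta(\bar v,F^2\bar v)=0$ and one further equation, coming from $j=1$, which involves $v$ modulo $\Lambda_2$. In general we solve \eqref{eq:system} modulo $\Lambda_1,\Lambda_2,\dots$ in turn. After the first step, each step amounts to choosing a point in a fibre of an additive map.
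\end{example}

The next lemma ensures that the equations at each step are independent. For a $\tau$-stable subspace $P\subseteq\gr_0$, let $r_P$ be the rank of $\beta$ on $F^lP\times F^jP$, where $l+j\equiv b-1\pmod2$. By \eqref{eq:beta}, it does not depend on $l$ and $j$, and the left radical $R\subseteq F^lP$ does not depend on $j$.

\begin{lemma}\label{lem:indep}
Let $u$ be a cyclic vector of $P$, and let $l\in\Z$. Consider the sequence of linear forms $\beta(\,\cdot\,,F^ju)$ on $F^lP$, indexed by the integers $j\equiv b-1-l\pmod2$. Any $r_P$ consecutive members are linearly independent, and their common kernel is $R$. If $r_P>0$, then $F^lu\notin R$.
\end{lemma}

\begin{proof}
Fix one index $j$. Since $F^{j+2i}=p^i\tau^iF^j$, the sequence consists of the forms $\beta(\,\cdot\,,\tau^iF^ju)$ with $i\in\Z$. Both radicals of $\beta$ on $F^lP\times F^jP$ are $\tau$-stable by \eqref{eq:beta}. The quotient of $F^jP$ by the right radical has dimension $r_P$, and the image of $F^ju$ in it is cyclic. So the first two claims follow from \eqref{eq:cyclic}. If $r_P>0$, then $R$ is a proper $\tau$-stable subspace, which cannot contain the cyclic vector $F^lu$.
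\end{proof}

For $l\geq0$ put
\[
I_l=\{j : 1\leq j\leq b-1-l,\ j\equiv b-1-l\ (\mathrm{mod}\ 2)\}.
\]
Then $|I_l|=\max(0,\lfloor(b-l)/2\rfloor)$, and hence
\begin{equation}\label{eq:count}
\sum_{l\geq0}|I_l|=\lfloor b^2/4\rfloor .
\end{equation}

\begin{lemma}\label{lem:first}
Assume that $r>b$. The set of cyclic vectors $u\in\gr_0$ with $\beta(u,F^ju)=0$ for all $j\in I_0$ is non-empty, of dimension $g-|I_0|$.
\end{lemma}

\begin{proof}
Put $\nu=|I_0|=\lfloor b/2\rfloor$, and let $S\subseteq\gr_0$ be the set of all solutions of these $\nu$ polynomial equations. It contains $0$, so $\dim S\geq g-\nu$. It is the finite union of the locally closed sets
\[
S_P=\{u\in S : u\text{ is a cyclic vector of }P\},
\]
where $P$ runs through the $\tau$-stable subspaces of $\gr_0$. For $j\geq1$, the coordinates of $F^ju$ are $p$-th powers of polynomials in $u$. So the differential of $u\mapsto\beta(u,F^ju)$ at $u$ is $\beta(\,\cdot\,,F^ju)$. Let $S_P$ be non-empty.

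If $r_P\geq\nu$, the $\nu$ differentials are independent on $P$ at every point of $S_P$, by Lemma~\ref{lem:indep}. So $\dim S_P=\dim P-\nu$.

If $r_P<\nu$, the same lemma shows that any $u\in S_P$ lies in $R$, and then that $r_P=0$. A pairing on $\gr_0\times\gr_j$ that vanishes on $P\times F^jP$ has rank at most $2(g-\dim P)$. Since $r>b\geq2\nu$, we get $\dim S_P\leq\dim P\leq g-r/2<g-\nu$.

Thus $\dim S_P<g-\nu$ for every $P\neq\gr_0$. It follows that $S_{\gr_0}$ is non-empty, and by the first case it has dimension $g-\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:codim}]
Suppose that $\psi$ is integral on $\cD v$. For $0\leq i\leq b-1$, the vector $F^iV^{b-1-i}v$ lies in $\cD v\cap\Lambda_{b-1}$, and it is a $p$-power multiple of $F^{2i-b+1}v$. On $\gr_0\times\gr_{b-1}$, the pairing $\beta$ is the reduction of $p\psi$. Hence $\beta(\bar v,F^j\bar v)=0$ for the $b$ consecutive indices $j=1-b,3-b,\dots,b-1$. If $r\leq b$, this contradicts Lemma~\ref{lem:indep} for $P=\gr_0$. This proves (1).

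Now let $r>b$, so that $b\leq g-1$. Put
\[
\varepsilon(l,j)=\min\Big(0,\Big\lfloor\frac{l+1+j-b}2\Big\rfloor\Big).
\]
For $l\geq0$, let $T_l\subseteq\Lambda/\Lambda_{l+1}$ be the locally closed set of classes of generators $v$ with
\[
\psi(v,F^jv)\in p^{\varepsilon(l,j)}W\qquad\text{for }1\leq j\leq b-1 .
\]
By \eqref{eq:val}, these conditions depend only on $v$ modulo $\Lambda_{l+1}$, and for $l=-1$ they hold for all $v\in\Lambda$. For $l\geq0$ we have $\varepsilon(l,j)=\varepsilon(l-1,j)+1$ if $j\in I_l$, and $\varepsilon(l,j)=\varepsilon(l-1,j)$ otherwise. In particular, $T_0$ is the set in Lemma~\ref{lem:first}.

Let $l\geq1$, and let $v\in\Lambda$ represent a point of $T_{l-1}$. For $w\in\Lambda_l$ we have
\[
\psi(v+w,F^j(v+w))=\psi(v,F^jv)+\psi(w,F^jv)+\psi(v,F^jw)+\psi(w,F^jw).
\]
The last term lies in $p^{\varepsilon(l,j)}W$ by \eqref{eq:val}, because $2l\geq l+1$. For $j\in I_l$, let $\gamma_j\in k$ be the reduction of $p^{(b+1-l-j)/2}\psi(v,F^jv)$, which is integral because $v$ lies in $T_{l-1}$. Then $v+w$ represents a point of $T_l$ if and only if $\Phi(\bar w)=(-\gamma_j)_j$, where
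\[
\Phi\colon\gr_l\to k^{I_l},\qquad \Phi(\bar w)=\big(\beta(\bar w,F^j\bar v)+\beta(\bar v,F^j\bar w)\big)_{j\in I_l}.
\]
This is a homomorphism of vector groups. As all $j$ are positive, its differential is $\bar w\mapsto(\beta(\bar w,F^j\bar v))_j$. Since $|I_l|<r$, the differential is surjective by Lemma~\ref{lem:indep}. So $\Phi$ is surjective, and every fibre of $T_l\to T_{l-1}$ is non-empty of dimension $g-|I_l|$.

By Lemma~\ref{lem:first} and \eqref{eq:count}, $T_{g-1}$ is non-empty of dimension $g^2-\lfloor b^2/4\rfloor$. As $\varepsilon(g-1,j)=0$ for all $j\geq1$, it is the set of solutions of \eqref{eq:system} in $U$. By Lemma~\ref{lem:eqs}, $q^{-1}(Z(\psi))\subseteq T_{g-1}$, with equality if $\psi$ is alternating. Subtracting the fibre dimension $g^2-\delta$ of Lemma~\ref{lem:coord} gives (2) and (3).
\end{proof}

\begin{example}
The table lists $\dim\cS^\circ_{g,d}$ for small $g$ and $n=v_p(d)$. A dash means that the locus is empty, and the bold entry marks $n=\lfloor(g-1)^2/2\rfloor$.
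\[
\begin{array}{c|ccccccccc}
n&0&1&2&3&4&5&6&7&8\\\hline
g=2&\mathbf 1&1&1&1&1&1&1&1&1\\
g=3&2&-&\mathbf 3&3&3&3&3&3&3\\
g=4&4&-&5&5&\mathbf 6&6&6&6&6\\
g=5&6&-&-&8&8&9&9&9&\mathbf{10}
\end{array}
\]
\end{example}

\begin{remark}\label{rem:remaining}
The locus $\cS_{g,d}$ is never empty, because it contains $E^g$ with a product polarization. So Theorem~\ref{thm:main3} shows that $\cS^\circ_{g,d}$ need not be dense in $\cS_{g,d}$ when $p$ divides $d$. On the components that it misses, the Dieudonn\'e module needs at least two generators, and the pairings between different generators give further equations. Lemma~\ref{lem:indep} does not control these, and we do not compute the dimensions of such components.
\end{remark}

\begin{thebibliography}{Vie08b}

\bibitem[Ibu20]{Ibu}
T.~Ibukiyama, \emph{Principal polarizations of supersingular abelian surfaces}, J. Math. Soc. Japan \textbf{72} (2020), 1161--1180.

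\bibitem[LO98]{LO}
K.-Z.~Li and F.~Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

\bibitem[OO78]{OO}
T.~Oda and F.~Oort, \emph{Supersingular abelian varieties}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 595--621.

\bibitem[Oor09]{Oort}
F.~Oort, \emph{Foliations in moduli spaces of abelian varieties and dimension of leaves}, Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 465--501.

\bibitem[PSV26]{PSV}
P.~Philippe, F.~Schnelle and E.~Viehmann, \emph{Oort's conjecture for split unitary Shimura varieties}, arXiv:2609.04072.

\bibitem[RZ96]{RZ}
M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem[Vie08a]{Va}
E.~Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. \textbf{17} (2008), 341--374.

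\bibitem[Vie08b]{Vb}
E.~Viehmann, \emph{The global structure of moduli spaces of polarized $p$-divisible groups}, Doc. Math. \textbf{13} (2008), 825--852.

\bibitem[Vie26]{Vc}
E.~Viehmann, \emph{Oort's conjecture on automorphisms of generic supersingular abelian varieties}, arXiv:2603.06033.

\end{thebibliography}
\end{document}
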